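\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mac}{\ensuremath{MAC}}
\newcommand{\mpac}{\ensuremath{M'AC}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bcase}[1]{\par\vspace{3mm}\noindent\textit{Case #1}}

\begin{document}

\title{Minimal almost convexity for arbitrary generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65}
\keywords{(Minimally) almost convex, Baumslag-Solitar group, nilpotent group}

\begin{abstract}
We prove that the Baumslag-Solitar group $BS(1,q)$, $|q|\ge2$, is minimally almost convex (\mac) for some finite generating set if and only if $|q|\le4$, and is \mac\ for its standard generators if and only if $|q|=2$. For each $q$ we find the best convexity bound that any generating set can achieve; in particular, none satisfies Po\'enaru's condition $P(2)$. We also construct a Cayley graph that is \mac\ but not \mpac, and show that finitely generated torsion-free nilpotent groups always satisfy $P(2)$. Hence the conditions $AC$, $P(2)$, \mpac\ and \mac\ are pairwise distinct.
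\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite inverse-closed generating set for a group $G$, and give the Cayley graph its path metric $d$. Write $S(r)$ and $B(r)$ for the sphere and ball of radius $r$ about the identity. As in \cite{EH,EP}, these are subsets of the metric graph, so an edge with both endpoints in $S(r)$ does not lie in $B(r)$. Let $f(r)$ be the least number such that any two vertices of $S(r)$ at distance at most $2$ are joined inside $B(r)$ by a path of length at most $f(r)$. Paths through the identity show that $f(r)\le2r$. The pair $(G,A)$ is {\it almost convex}, or $AC$, if $f$ is bounded \cite{Cannon}, and it satisfies {\it Po\'enaru's condition} $P(2)$ if $f(r)/r\to0$ \cite{Poenaru}. It is \mpac\ if $f(r)\le2r-2$ for all large $r$, and {\it minimally almost convex}, or \mac, if $f(r)\le2r-1$ for all large $r$ \cite{Kapovich,EH}. Thus
\[
AC\ \Rightarrow\ P(2)\ \Rightarrow\ \mpac\ \Rightarrow\ \mac ,
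\]
and even the last condition forces $G$ to be finitely presented \cite{Kapovich}.

The groups $BS(1,q)=\langle a,t\mid tat^{-1}=a^q\rangle$ with $|q|\ge2$ are the basic test cases. Miller and Shapiro \cite{MS}, adapting an argument of \cite{CFGT}, proved that they are not $AC$ for any generating set. For the standard generators, Elder and Hermiller \cite{EH} proved that $BS(1,2)$ is \mpac\ but not $P(2)$, and that $BS(1,q)$ is not \mac\ when $q\ge7$. This left the values $3\le q\le6$ undecided, along with all other generating sets. The latter do matter, since Elvey Price \cite{EP} showed that $F_2\times F_2$ is $AC$ for one generating set and not \mac\ for another. Elder and Hermiller also asked which of the implications above are reversible. Their example settles the middle one. The first and third are recorded as open in \cite{CHST} and \cite{EP}, respectively.

Our main result treats every $q$ and every generating set. Put
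\[
k_q=\begin{cases}6&\text{if }|q|=2,\\ 2&\text{if }|q|=3,4,\\ 0&\text{if }|q|\ge5.\end{cases}
\]
After describing geodesics in Section 2, we show in Section 3 that $BS(1,q)$ has a generating set with
\[
f(r)\le 2r-k_q\quad\text{for all large }r
\]
(Theorem \ref{thm:upper}). For $q=2$ this is the standard set, so the bound $2r-2$ of \cite{EH} improves to $2r-6$. In Section 4 we show that \emph{every} finite generating set of $BS(1,q)$ has
\[
f(r)\ge 2r-k_q\quad\text{for infinitely many }r
\]
(Theorem \ref{thm:lower}). So $BS(1,q)$ is never $P(2)$, and it has a \mac\ generating set exactly when $|q|\le4$. It follows that possessing such a generating set is not a commensurability invariant; the corresponding statement in \cite{EH} compares two particular generating sets. We also prove that the standard generators are not \mac\ for any $|q|\ge3$ (Theorem \ref{thm:standard}).

The last two sections complete the answer to the question on implications. In Section 5 we give a generating set of $BS(1,3)*F_{18}$ that is \mac\ but not \mpac. In Section 6 we show that every finitely generated torsion-free nilpotent group is $P(2)$ for every finite generating set, which together with examples of Thiel \cite{Thiel} separates $P(2)$ from $AC$. These two separations concern pairs $(G,A)$; we do not claim that the groups fail the stronger condition for all generating sets.

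\section{Geodesics in Baumslag-Solitar groups}

Let $G=BS(1,q)$ and $Q=|q|\ge2$. We identify $G$ with $\Z[1/q]\times\Z$, where
\[
(x,h)(x',h')=(x+q^hx',h+h'),\qquad a=(1,0),\qquad t=(0,1).
\]
The coordinates of $g$ are written $x(g)$ and $h(g)$, and $h(g)$ is the {\it height} of $g$. For $y\in\Z[1/q]$ put $g+y=(x(g)+y,h(g))$. The map $g\mapsto g+y$ is a left translation, and so is an automorphism of every Cayley graph of $G$. A path $\alpha$ from $g$ to $g'$ has length $|\alpha|$ and {\it displacement} $\Delta\alpha=x(g')-x(g)$.

The first lemma is a form of the estimate used in \cite{MS}.

\begin{lem}[Displacement]\label{lem:disp}
Let $A$ be any finite inverse-closed generating set of $G$, and put $c=\max_{g\in A}h(g)\ge1$ and $F=\max_{g\in A}|x(g)|$. A path $\alpha$ from height $h$ to height $h'$ satisfies $|\Delta\alpha|\le4F\,Q^{(h+h'+c|\alpha|)/2}$.
\end{lem}

\begin{proof}
The $i$th vertex has height at most
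\[
\min\{h+ci,\ h'+c(|\alpha|-i)\}=\tfrac12(h+h'+c|\alpha|)-c|i-i_0|
\]
for some real $i_0$. An edge leaving height $n$ changes $x$ by at most $FQ^n$, and $\sum_iQ^{-c|i-i_0|}\le4$.
\end{proof}

For the rest of this section we use the sets
\[
A_E=\{t^{\pm1}\}\cup\{a^e: 0<|e|\le E\},
\]
so that $A_1$ is the standard generating set. The Cayley graph has {\it vertical} edges from $(x,h)$ to $(x,h+1)$ and {\it horizontal} edges of {\it level} $h$ from $(x,h)$ to $(x+eQ^h,h)$. It does not depend on the sign of $q$. With Section 5 in mind, we give vertical edges length $\lambda$ and horizontal edges length $\mu$.

A {\it digit} is a pair $(e,n)$ with $0<|e|\le E$ and $n\in\Z$. It has {\it level} $n$ and {\it value} $eQ^n$. A finite multiset $D$ of digits is an {\it expansion} of its total value $\val D$. The horizontal edges of a path give an expansion of its displacement. For $A_1$ the following description is well known; see \cite{Groves} and \cite[Section 2]{EH}.

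\begin{lem}[Geodesics]\label{lem:geod}
The distance from $(x,h)$ to $(x',h')$ is the minimum of
\[
\lambda\bigl(2(m-l)-|h-h'|\bigr)+\mu|D|
\]
over all expansions $D$ of $x'-x$, where $[l,m]$ is the smallest interval containing $h$, $h'$ and the levels in $D$. Along a geodesic the height either falls, rises and falls, or rises, falls and rises, where stages may be empty. The first pattern occurs if $h<h'$ and the second if $h>h'$.
\end{lem}

\begin{proof}
A path with digits $D$ must visit the heights $l$ and $m$. A shortest walk in $\Z$ from $h$ to $h'$ that does so has $2(m-l)-|h-h'|$ steps and follows the stated pattern. Conversely, the digits of any expansion can be inserted in such a walk.
\end{proof}

We will need four of these graphs, each with an associated pair $(s,s')$.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\text{Graph}&Q&E&\lambda&\mu&(s,s')\\ \hline
\Gamma_2&2&1&1&1&(3,1)\\
\Gamma_3&3&4&1&1&(1,1)\\
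\Gamma_4&4&7&1&1&(1,1)\\
\Gamma_*&3&4&3&5&(1,4)\\ \hline
\end{array}
\]
In each of them $E$ is the largest integer below $Q^2/2$, and $2\lambda/3<\mu<2\lambda$. The next two lemmas refer to these four graphs.

\begin{lem}[Digits]\label{lem:digits}
\leavevmode
\begin{enumerate}
\item There is a constant $C_0$ such that, on any geodesic and for any $n$, the absolute values of the digits of level at most $n$ sum to at most $C_0Q^n$.
\item For every $C$ there is a $C'$ such that, for all $J\ge2$, every $y\in Q^{-J}\Z$ with $|y|\le C$ has an expansion with at most $J/2+C'$ digits, all with levels in $[-J,-1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $3Q$ copies of $(e,n)$ by three copies of $(e,n+1)$ saves at least $3\mu-2\lambda>0$. So a geodesic has boundedly many digits of each level, which gives (1).

For (2), work upward from $n=-J$, keeping a remainder in $Q^n\Z$. If it lies in $Q^{n+1}\Z$, pass to level $n+1$. If not, the choice of $E$ lets us subtract a digit of level $n$ that leaves a remainder in $Q^{n+2}\Z$, and we pass to level $n+2$. Stop at $n=-2$ or $-1$. At most $J/2$ digits have been used, and the remainder, which is at most $C+E$ in absolute value, needs boundedly many more.
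\end{proof}

Fix a height $N$. For a nonempty multiset $X$ of digits of level at least $N$, with highest level $m(X)$, put
\[
\|X\|=2\lambda(m(X)-N)+\mu|X|.
\]
This is the length of a path that rises from height $N$, uses the digits of $X$, and returns to height $N$.

\begin{lem}[Splitting]\label{lem:split}
Let $X$ be the multiset of digits of a geodesic that starts and ends at height $N$ and never goes lower, and suppose that $m(X)\ge N+2$. Then $\val X=\val Y+\val Z$ for nonempty multisets $Y,Z$ with levels in $[N,m(X)]$ such that $|Y|\le2$, $\|Y\|\le\|X\|-s$ and $\|Z\|\le\|X\|-s'$.
\end{lem}

\begin{proof}
Write $m=m(X)$, and note that a digit $(e,m)$ has the same value as $Q$ copies of $(e,m-1)$.

Suppose that $Q=3$ or $4$. If $|X|\ge2$, let $Y$ be one digit of $X$ and $Z$ the rest; both save at least $\mu$. If $X=\{(e,m)\}$, let $Y$ be two copies and $Z$ be $Q-2$ copies of $(e,m-1)$. The savings are $2\lambda-\mu$ and $2\lambda-(Q-3)\mu$, which suffice.

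Suppose that $Q=2$. There are at least two digits of level $m$, since rewriting a lone one at level $m-1$ would shorten the geodesic. If $|X|\ge3$, remove a digit $(e,m)$ from $X$ to form $Z$, and let $Y$ be two copies of $(e,m-1)$. If $|X|=2$, rewrite $X$ as four digits of level $m-1$, and put one in $Y$ and three in $Z$. Either way $\|Y\|\le\|X\|-3$ and $\|Z\|\le\|X\|-1$.
\end{proof}

\section{The groups $BS(1,q)$ with $|q|\le4$ satisfy \mpac}

In this section we prove the upper bound, Theorem \ref{thm:upper}. It follows from a proposition that will be used again in Section 5, and whose proof has three cases. When the two given points are at a large positive or negative height, geodesics to them pass close to each other. When their heights are bounded but their $x$-coordinates are large, we split the tops of the geodesics by Lemma \ref{lem:split}; this generalizes the path in Case 8.1 of \cite[Theorem 3.5]{EH}. When both coordinates are bounded, we descend until horizontal motion is cheap.

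\begin{propn}[Detours]\label{prop:detour}
For each of $\Gamma_2,\Gamma_3,\Gamma_4,\Gamma_*$ there is a $\rho_0$ with the following property. Let $o,p,p'$ be points, not necessarily vertices, with $d(p,p')\le4$. Let $\alpha,\alpha'$ be geodesics from $o$ to $p,p'$ of lengths $\rho,\rho'\ge\rho_0$, and put $L=\rho+\rho'+d(p,p')$. Then there are vertices $g$ on $\alpha$ and $g'$ on $\alpha'$, with $d(g,p)\ge2$ and $d(g',p')\ge2$, and a path $\omega$ from $g$ to $g'$ such that
\begin{enumerate}
\item[(i)] $d(p,g)+|\omega|+d(g',p')\le\rho+\rho'-2s$, and
\item[(ii)] every point of $\omega$ is within $L/2-s'$ of $o$.
\end{enumerate}
\end{propn}

\begin{proof}
Since $L/2\ge\max\{\rho,\rho'\}$, any point within $\max\{\rho,\rho'\}-4$ of $o$ meets the requirement in (ii).

The graph is vertex-transitive, so we may assume that $o$ lies on an edge at $(0,0)$. The first vertices of $\alpha$ and $\alpha'$ then have heights in $[-1,1]$ and integer $x$-coordinates in $[-E,E]$. Their last vertices $(x,h)$ and $(x',h')$ are joined by at most five edges, so
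\[
|h-h'|\le5,\qquad x-x'\in Q^{h-5}\Z,\qquad |x-x'|\le5EQ^{h+5}.
\]
Constants $K$, $R$ and $\rho_0$ will be fixed in Cases 1, 2 and 3, in that order.

\bcase{1: If $|h|\ge K$:}
Take $K$ even and large, and let $n=\pm K/2$ have the sign of $h$. Let $g,g'$ be the first vertices of height $n$ on $\alpha,\alpha'$. We apply Lemmas \ref{lem:geod} and \ref{lem:digits}(1).

If $h>0$, the digits of $\alpha$ before $g$ have levels below $n$, and the later ones have levels at least $n$. So $|x(g)|\le E+C_0Q^n$ and $x(g)\equiv x\pmod{Q^n\Z}$. If $h<0$, the digits before $g$ have levels above $n$, and the later ones have levels at most $n$. So $x(g)\in Q^n\Z$ and $|x(g)-x|\le C_0Q^n$. The same holds for $g'$ and $x'$.

In both cases $x(g)-x(g')=jQ^n$ for an integer $j$ with $|j|\le2C_0+5E$. Let $\omega$ be a horizontal path with $|j|$ edges from $g$ to $g'$. Its length is bounded independently of $K$, while $g$ and $g'$ are at least $K/2-5$ from both ends of their geodesics. So (i) and (ii) hold once $K$ is large.

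\bcase{2: If $|h|<K$ and $|x|>R$:}
By Lemma \ref{lem:digits}(1), both geodesics rise above any prescribed height when $R$ is large. For a height $N>K+5$ that they both exceed, write $\alpha=\alpha_1\tau\alpha_2$ and $\alpha'=\alpha_1'\tau'\alpha_2'$, where $\tau$ and $\tau'$ run from the first to the last vertex of height $N$. Let $X,X'$ be the digits of $\tau,\tau'$. By Lemma \ref{lem:geod} these are exactly the digits of level at least $N$, and $|\tau|=\|X\|$ and $|\tau'|=\|X'\|$. By Lemma \ref{lem:digits}(1),
\begin{equation}\label{eq:j}
\val X'-\val X=jQ^N\quad\text{with }j\in\Z,\quad |j|\le C_1:=2C_0+7E.
\end{equation}
As $\tau$ and $\tau'$ are geodesics, $\|X\|$ and $\|X'\|$ differ by at most $\mu|j|$.

Let $N_1$ be a large constant. We claim that for some $N\ge N_1$, possibly after interchanging $\alpha$ and $\alpha'$, there are multisets $Y,Z$ with levels in $[N,m(X)]$ such that $\val X=\val Y+\val Z$,
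\begin{equation}\label{eq:save}
\|Y\|\le\|X\|-s-\mu|j|,\qquad \|Z\|\le\|X\|-s'-\mu|j|,
\end{equation}
and either $Y\subset X$ or $|Y|\le2$.

First try $N=N_1$. If one of $X,X'$, say $X$, has at least $2(C_1+4)$ digits, divide it into two parts with at least $C_1+4$ digits each. Otherwise choose $b$ with $Q^b>C_1$. Among the $4(C_1+4)$ consecutive blocks of $b$ levels starting at $N_1$, some block $[n-b,n)$ contains no digit of $X$ or $X'$. The choices $N=n-b$ and $N=n$ give the same multisets. By \eqref{eq:j} their values differ by a multiple of $Q^n$ of size less than $Q^n$. So $j=0$ for $N=n$, and Lemma \ref{lem:split} applies provided that $R$ is large in terms of $N_1$. This proves the claim.

Let $\tau$ run from $u$ to $g$ and $\tau'$ from $u'$ to $g'$. Put $g''=u'+\val X$ and $y=\val Y$. The path $\omega$ has four parts. It goes from $g$ to $g-y$ by a path of length $\|Y\|$ using the negatives of the digits of $Y$. It follows a geodesic to $g''-y$. It goes to $g''$ by a path of length $\|Y\|$ using the digits of $Y$. Finally it follows $|j|$ horizontal edges to $g'$. The second part has length
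\[
d(u,u')=d(g,g'')\le\min\bigl\{|\alpha_1|+|\alpha_1'|,\ |\alpha_2|+d(p,p')+|\alpha_2'|+\mu|j|\bigr\}.
\]
By the first bound and \eqref{eq:save}, the left side of (i) is at most
\[
\rho+\rho'-\|X\|-\|X'\|+2\|Y\|+\mu|j|\le\rho+\rho'-2s .
\]

The endpoints of the second part are $u+\val Z$ and $u'+\val Z$, which are within $|\alpha_1|+\|Z\|$ and $|\alpha_1'|+\|Z\|$ of $o$. By the second bound, this part lies on a closed path through $o$ of length at most
\[
L-\|X\|-\|X'\|+2\|Z\|+\mu|j|\le L-2s',
\]
so it satisfies (ii). Each vertex of the first or third part can be reached from $u$ or $u'$ using at most $|X|+2$ digits with levels in $[N,m(X)]$, by a path of length at most $\|X\|+2\mu$. The fourth part is within $\mu C_1$ of $g'$. So all vertices of these three parts are within
\[
\max\{\rho-|\alpha_2|,\ \rho'-|\alpha_2'|\}+\mu(C_1+2)
\]
of $o$. Since $|\alpha_2|,|\alpha_2'|\ge N_1-K-5$, we obtain (ii) when $N_1$ is large.

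\bcase{3: If $|h|<K$ and $|x|\le R$:}
For each $n$, only finitely many such vertices $(x,h)$ have $x\in Q^{-n}\Z$. So, as $\rho_0$ grows, the denominators of $x$ and $x'$ become arbitrarily large, and $\alpha$ and $\alpha'$ descend arbitrarily far. Fix $J>K+5$, and let $g,g'$ be their last vertices of height $-J$. Then
\[
x(g)\equiv x\equiv x'\equiv x(g')\pmod{Q^{-J}\Z}.
\]
By Lemma \ref{lem:geod}, either all digits of $\alpha$ before $g$ have level at most $1$, or all digits after $g$ have level at most $K$. Hence $x(g)$, and similarly $x(g')$, is bounded independently of $J$.

Let $\omega$ run horizontally from $g$ to $g'$ in steps of size $Q^{-J}$. Its vertices have the form $g+y$ with $y\in Q^{-J}\Z$ bounded independently of $J$. Before reaching $g$, the path $\alpha$ visits every height in $[-J,-1]$, so we can insert in it the digits of $y$ given by Lemma \ref{lem:digits}(2). This yields
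\[
d(o,g+y)\le\rho-\lambda(J-K)+\mu(J/2+C').
\]
Since $\mu<2\lambda$, (ii) holds for a large fixed $J$. Now $|\omega|$ is bounded, while $d(o,g)$ grows without bound with $\rho_0$. So (i) holds when $\rho_0$ is large.
\end{proof}

\begin{thm}\label{thm:upper}
Let $2\le|q|\le4$, and generate $BS(1,q)$ by $t^{\pm1}$ and the elements $a^e$ with $0<|e|<q^2/2$. Then $f(r)\le2r-k_q$ for all large $r$. In particular, this generating set is \mpac.
\end{thm}

\begin{proof}
Let $p,p'\in S(r)$ with $d(p,p')\le2$, and apply Proposition \ref{prop:detour} in $\Gamma_Q$ with $o=1$. Here $L/2-s'\le r$ and $2s=k_q$. The path that follows $\alpha$ back to $g$, then $\omega$, and then $\alpha'$ to $p'$ lies in $B(r)$ and has length at most $2r-k_q$.
\end{proof}

For $|q|\ge5$ the bound $f(r)\le2r-k_q$ is trivial.

\section{Non-convexity for arbitrary generating sets}

We first prove, in Theorem \ref{thm:lower}, that no generating set does better than those of Theorem \ref{thm:upper}. The arguments of \cite{MS} and \cite[Section 4]{EH} use explicit commutator loops. For an arbitrary generating set the lengths of such loops are known only up to an additive constant, which is too coarse for our purpose. We use extremal loops of the same shape instead.

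Fix $A$, with $c$ and $F$ as in Lemma \ref{lem:disp}, and write $k=k_q$. The {\it class} of a vertex $g$ is the coset $x(g)+\Z$. Choose $K_0\ge0$ such that $q^{K_0}x(g)\in\Z$ for all $g\in A$. Then an edge joining different classes has both endpoints at height less than $K_0$.

The symbol $O(1)$ will denote a quantity bounded in terms of $q$ and $A$ alone. We use a large integer $N$, and integers $L$ that are large in terms of $N$. A vertex is {\it high} if its height exceeds $N$, and {\it low} otherwise. On a path of length at most $L$, the edges having a low endpoint change $x$ by a total of at most
\[
\eta:=LFQ^N.
\]

A {\it frame} is a closed path $\beta_1\tau_1\beta_2\tau_2$ whose four corners have heights in $(N,N+c]$, and in which each $\beta_i$ has its endpoints in different classes. Its {\it width} is $\min\{|\Delta\tau_1|,|\Delta\tau_2|\}$. Let $W(L)$ be the greatest width of a frame of length at most $L$.

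\begin{lem}[Growth]\label{lem:growth}
For large $L$ we have $\log_QW(L)=cL/4+O(1)$. If $c=1$, then $W(2j+1)=W(2j)$ for large $j$.
\end{lem}

\begin{proof}
In a frame of width $w>0$, each $\beta_i$ has a vertex of height less than $K_0$. This divides $\beta_i$ into subpaths $\beta_i^{\pm}$, and by Lemma \ref{lem:disp},
\begin{equation}\label{eq:sides}
|\beta_i^{\pm}|\ge\frac Nc-O(1),\qquad |\tau_i|\ge\frac2c\log_Qw-\frac{2N}c-O(1).
\end{equation}
Adding these six inequalities gives the upper bound on $W(L)$.

For the lower bound, choose $t_*\in A$ of height $c$ and a word $a_*$ over $A$ representing $a$. Let $i$ be least with $ci>N+1$. Put $\beta=t_*^{-i}a_*t_*^{i}$ and $\tau=t_*^{j}a_*t_*^{-j}$. Read from a vertex of height $N+1$, the commutator $\beta\tau\beta^{-1}\tau^{-1}$ is a frame of length $4(i+j)+O(1)$ and width $Q^{N+1+cj}=Q^{c(i+j)+O(1)}$.

If $c=1$, all corners of a frame have height $N+1$, so the labels of its sides represent commuting elements. The commutator of the shorter $\beta_i$ with the shorter $\tau_i$ is then a frame of even length that is no longer and no narrower.
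\end{proof}

\begin{lem}[Jumps]\label{lem:jump}
There is an $\epsilon>0$ such that, for infinitely many $L$,
\begin{equation}\label{eq:jump}
W(L)>(1+\epsilon)\bigl(W(L-1)+W(L-k-1)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The definition of $k_q$ gives $Q^{-1/2}+Q^{-(k+2)/4}<1$ in every case. Choose $1<\nu<\sqrt Q$ and $\epsilon>0$ with $(1+\epsilon)(\nu^{-1}+\nu^{-1-k/2})\le1$, and suppose that \eqref{eq:jump} fails for all large $L$. By induction $W(L)/\nu^L$ is bounded, which contradicts Lemma \ref{lem:growth} if $c\ge2$. If $c=1$, then since $k$ is even, the sequence $V(j)=W(2j)$ eventually satisfies
\[
V(j)\le(1+\epsilon)\bigl(V(j-1)+V(j-1-k/2)\bigr).
\]
So $V(j)/\nu^j$ is bounded, whereas $V(j)=Q^{j/2+O(1)}$.
\end{proof}

Given a constant $C$, call a path $\alpha$ {\it direct} if it starts at height at most $C$, ends at a low vertex, and satisfies $|\alpha|\le L/2+C$ and $|\Delta\alpha|\ge Q^{cL/4-C}$.

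\begin{lem}[Colors]\label{lem:color}
Suppose that $N$ is large in terms of $C$, and that $L$ is large.
\begin{enumerate}
\item A direct path has a high vertex, and all of its vertices of height greater than $N-c$ lie in one class, called its {\it color}.
\item If direct paths $\alpha,\alpha'$ have the same initial and terminal vertices but different colors, then $|\Delta\alpha|\le W(|\alpha|+|\alpha'|)+\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a high vertex because $|\Delta\alpha|>\eta$. Suppose that two vertices of height greater than $N-c$ lie in different classes. Between them is a vertex of height less than $K_0$, and we divide $\alpha$ there into two parts. One part has displacement at least $|\Delta\alpha|/2$ in absolute value. We apply Lemma \ref{lem:disp} to it, with error terms now depending also on $C$.

If it is the first part, its length is at least $L/2-O(1)$, and the second part has length at least $N/c-O(1)$ because it climbs above $N-c$. If it is the second part, its length is at least $L/2-N/c-O(1)$, and the first part has length at least $2N/c-O(1)$ because it climbs above $N-c$ and descends again. Either way $|\alpha|\ge L/2+N/c-O(1)$, which is impossible for large $N$.

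For (2), take the first and last high vertices of $\alpha$ and of $\alpha'$ as corners. This makes the union of the two paths a frame of width at least $|\Delta\alpha|-\eta$.
\end{proof}

\begin{thm}\label{thm:lower}
For every $|q|\ge2$ and every finite generating set of $BS(1,q)$, we have $f(r)\ge2r-k_q$ for infinitely many $r$.
\end{thm}

\begin{proof}
Each path that we call direct below is direct for a constant $C=O(1)$, independent of $N$. So we may fix $N$ large enough for Lemma \ref{lem:color}. Take a large $L$ satisfying \eqref{eq:jump}; by Lemma \ref{lem:growth} we may assume that $4\eta<\epsilon W(L-1)$. Let $\sigma=\beta_1\tau_1\beta_2\tau_2$ be a frame of width $W(L)$ and length at most $L$. Its length is exactly $L$, since $W(L)>W(L-1)$.

Choose vertices $u$ on $\beta_1$ and $v$ on $\beta_2$ of height less than $K_0$. The six lower bounds in \eqref{eq:sides} add up to $L-O(1)$, so each is an equality up to $O(1)$. Thus both arcs of $\sigma$ from $u$ to $v$ have length $L/2+O(1)$, and the $\beta_i$ have length bounded independently of $L$.

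Put $r=\lfloor(L-1)/2\rfloor$. Let $p,p'$ be the vertices reached from $u$ in $r$ steps along $\sigma$ in the two directions. They are joined by an arc $\gamma$ of length $L-2r\le2$. They are within $O(1)$ of $v$, so their heights are at most $O(1)$, and for large $L$,
\begin{equation}\label{eq:far}
|x(p)-x(u)|\ge W(L)-\eta,\qquad |x(p')-x(u)|\ge W(L)-\eta .
\end{equation}
Both arcs of $\sigma$ from $u$ to $p$ are direct. They have different colors, namely the classes of the two endpoints of $\beta_1$. The same is true for $p'$.

Call a low vertex $z$ {\it distant} if $|x(z)-x(u)|>W(L-1)+\eta$. By Lemma \ref{lem:color}(2),
\begin{itemize}
\item[($*$)] two paths from $u$ to a distant vertex, each of length at most $r+2$ and of total length less than $L$, have the same color.
\end{itemize}
The vertices $p$ and $p'$ are distant. If $d(u,p)<r$, then by ($*$) a geodesic from $u$ to $p$ would have the same color as both arcs of $\sigma$. Hence $d(u,p)=r$, and likewise $d(u,p')=r$.

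Let $B$ be the ball of radius $r$ about $u$. Give each distant vertex of $B$ the color of a geodesic to it from $u$. By ($*$) this is well defined, and $p$ and $p'$ receive different colors. If an edge of $B$ joins distant vertices $z$ and $z'$, then $d(u,z)+1+d(u,z')\le2r$, so they have the same color by ($*$). If a distant vertex of $B$ has a high neighbor, then its own height exceeds $N-c$, so its color is the class of that neighbor.

Suppose now that $\delta$ is a path in $B$ from $p$ to $p'$ with $|\delta|\le2r-k-1$. Divide its vertices into maximal runs of low vertices and of high vertices. The class is constant on each high run, and $x$ varies by at most $\eta$ on each low run. By \eqref{eq:far}, the first and last runs consist of distant vertices. Therefore there is a high run, the first high run has the color of $p$ as its class, and the last has the color of $p'$.

It follows that two successive high runs have different classes. The low run between them contains a vertex $z$ of height less than $K_0$. This run cannot consist of distant vertices, so $|x(z)-x(u)|\le W(L-1)+2\eta$. By \eqref{eq:jump} and \eqref{eq:far},
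\begin{equation}\label{eq:contra}
|x(p)-x(z)|\ge W(L)-W(L-1)-3\eta>W(L-k-1)+\eta .
\end{equation}
The closed path formed by $\delta$ and $\gamma$ has length at most $L-k-1$, and consists of two arcs from $z$ to $p$. By Lemma \ref{lem:disp} each arc has length at least $L/2-O(1)$, and hence at most $L/2+O(1)$. So both arcs are direct. Their colors are the classes of the two high runs, which differ, and Lemma \ref{lem:color}(2) contradicts \eqref{eq:contra}.

Thus no such $\delta$ exists. Translating $u$ to the identity gives $f(r)\ge2r-k$.
\end{proof}

\begin{cor}
The group $BS(1,q)$ is not $P(2)$ for any finite generating set. It is \mac\ for some finite generating set if and only if $|q|\le4$. The existence of a \mac\ generating set, or of an \mpac\ generating set, does not pass to subgroups of index $2$.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:upper} and \ref{thm:lower}. The subgroup $\langle a,t^2\rangle$ of $BS(1,3)$ has index $2$ and is isomorphic to $BS(1,9)$.
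\end{proof}

In the rest of this section we show that the extra generators in Theorem \ref{thm:upper} cannot simply be omitted when $|q|=3$ or $4$. Let $Q\ge3$, $E=1$ and $\theta=1/(Q-1)$.

\begin{lem}[Barriers]\label{lem:barrier}
A sum $z$ of at most $n$ terms $\pm Q^i$, $i\in\Z$, is at distance at least $\theta Q^{-n}$ from both $\theta$ and $1-\theta/Q$.
\end{lem}

\begin{proof}
After cancelling and carrying, each exponent occurs at most $Q-1$ times. We show by induction on $n$ that an integer plus at most $n$ terms with negative exponents is at distance at least $\theta Q^{-n}$ from $\pm\theta+\Z$. For $n=0$ this holds because $\theta\le1/2$. If the exponent $-1$ occurs, multiply by $Q$ and use $Q\theta=\theta+1$. If not, the sum is within $1/Q$ of an integer, and $\theta-1/Q=\theta/Q$.

This proves the statement for $\theta$. If some exponent in $z$ is at least $-1$, the statement for $1-\theta/Q$ follows by applying the same fact to $Qz$. Otherwise $|z|<1/Q$, and $1-\theta/Q-1/Q=1-\theta\ge\theta$.
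\end{proof}

\begin{thm}\label{thm:standard}
With its standard generating set, $BS(1,q)$ is \mac\ if and only if $|q|=2$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:upper} we may assume that $Q\ge3$. Let $n$ be large and $r=2n+1$, and put $p=(Q^{-n},0)$ and $p'=(1+Q^{-n},-1)$, so that $d(p,p')=2$. Call $(x,h)$ {\it marked} if $x\equiv Q^{-n}\pmod{Q^{1-n}\Z}$. Every expansion of such an $x$ has a digit of level at most $-n$. By Lemma \ref{lem:geod}, a geodesic from $1$ to a marked vertex $(x,h)$ with digits $D$ has length at least $2n+h+|D|$. Lemma \ref{lem:geod} also gives paths of length $r$ to $p$ and $p'$, so $p,p'\in S(r)$.

Consider a horizontal edge in $B(r)$ of level $-i>-n$ with marked endpoints. One endpoint lies in $B(2n)$, so it has an expansion with at most $i$ digits, one of which has level at most $-n$. Hence $i\ge1$, and the interval of $x$-values spanned by the edge is within $Q^{-i}+Q^{-n}$ of a sum of at most $i-1$ terms $\pm Q^j$. Since $Q^{-i}+Q^{-n}<\theta Q^{1-i}$, Lemma \ref{lem:barrier} shows that the edge crosses neither $\theta$ nor $1-\theta/Q$.

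Suppose that $\delta$ is a path in $B(r)$ from $p$ to $p'$ of length at most $4n+1$. It crosses $\theta$, so it has a horizontal edge of level at most $-n$. As $\Delta\delta=1$, it has at least two. Write $\delta=\delta_1\delta_2\delta_3$, dividing at the first and last vertices of height $-n$. All vertices of $\delta_1$ and $\delta_3$ are marked, so $x<\theta$ on $\delta_1$ and $x>1-\theta/Q$ on $\delta_3$. Therefore $\Delta\delta_2>1/3$.

Let $j\ge0$ be least such that $\delta_2$ reaches height $-j$. Then $\delta$ has at least $4n-1-2j$ vertical edges. We obtain a contradiction by finding $2j+3$ horizontal edges.

\bcase{A: If $j\le1$:}
The edges of level at most $-n$ contribute less than $1/Q$ to $\Delta\delta$. So there is at least one other horizontal edge. If $j=1$, all levels are negative, and there are at least $Q\ge3$ others.

\bcase{B: If $j=2$:}
All levels are negative. Edges of level $-1$ occur only in $\delta_1$ and $\delta_3$, and there they lie within $1/Q+Q^{-n}$ of $x=0$. So at least $Q^2-Q\ge6$ edges of level at most $-2$ are needed to reach $1+Q^{-n}$. Six such edges cannot have total displacement $1$, so there is a seventh horizontal edge.

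\bcase{C: If $j\ge3$:}
The path $\delta_2$ has more than $Q^j/3\ge2j+3$ horizontal edges.

\vspace{3mm}
Thus $f(r)=2r$ for all large odd $r$.
\end{proof}

\section{A group that is \mac\ but not \mpac}

Let $G=BS(1,3)$. Introduce letters $t_1,t_2,t_3$ and $a_{e,1},\dots,a_{e,5}$ for $1\le e\le4$, and let $H$ be obtained from $G$ by adjoining these letters subject to
\[
t=t_1t_2t_3,\qquad a^e=a_{e,1}\cdots a_{e,5}.
\]
Then $H\cong G*F_{18}$. Let $T$ consist of the $23$ new letters and their inverses. The $T$-Cayley graph of $H$ contains a copy of $\Gamma_*$, subdivided into edges of length $1$, whose original vertices are the elements of $G$. We call its translates {\it blocks}. By the normal form theorem for free products, the whole graph is a tree of blocks glued at single vertices. In particular, blocks are isometrically embedded, and an embedded path between two points of a block stays in that block.

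In this section $d$ denotes the $T$-metric and $\rho(g)=d(1,g)$. Let $T'=\{g: 1\le\rho(g)\le2\}$, so that the $T'$-length of $g$ is $\lceil\rho(g)/2\rceil$. The symbols $S(r)$, $B(r)$ and $f(r)$ refer to $T'$.

\begin{lem}\label{lem:weighted}
Let $n$ be large and $\xi=4\cdot3^n$. Let $\alpha$ be a path in $\Gamma_*$ of length at most $12n+20$ between vertices of height at most $0$, having $i$ horizontal edges of level at most $0$. If $|\Delta\alpha|\ge2\xi/5$, then $|\alpha|\ge6n+4+5i$. If $|\Delta\alpha|\ge\xi$, then $|\alpha|\ge6n+5+5i$.
\end{lem}

\begin{proof}
Suppose that $\alpha$ has greatest height $n-j$ and has $w$ horizontal edges of positive level. Then $|\alpha|\ge6(n-j)+5w+5i$ and $|\Delta\alpha|\le w3^{-j}\xi+4i$, where $i\le3n$. Hence $w>3^{j-1}$. This gives $5w-6j\ge5$ unless $j=1$ and $w=2$. In that case $5w-6j=4$ and $|\Delta\alpha|<\xi$.
\end{proof}

\begin{thm}
The pair $(H,T')$ is \mac\ but not \mpac.
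\end{thm}

\begin{proof}
Let $r$ be large, and let $P,P'\in S(r)$ be at $T'$-distance at most $2$. Then $\rho(P),\rho(P')\le2r$ and $d(P,P')\le4$. Since the blocks form a tree, some block contains points $o,p,p'$, possibly equal, such that
\begin{gather*}
\rho(P)=\rho(o)+d(o,p)+d(p,P),\qquad \rho(P')=\rho(o)+d(o,p')+d(p',P'),\\
d(P,P')=d(P,p)+d(p,p')+d(p',P').
\end{gather*}
We construct a $T$-path from $P$ to $P'$ of length at most $4r-2$ on which all vertices other than the first two and the last two satisfy $\rho\le2r-2$.

If $d(o,p)$ or $d(o,p')$ is less than $\rho_0$, go back from $P$ to $o$ along a geodesic, take two more steps toward $1$, return to $o$, and go out to $P'$. This path has bounded length. Otherwise apply Proposition \ref{prop:detour} in the block, and travel from $P$ through $p$, $g$, $\omega$, $g'$ and $p'$ to $P'$. Since $s=1$, this path has length at most $4r-2$. Since $s'=4$ and $2\rho(o)+L\le4r+4$, we have $\rho\le2r-2$ on $\omega$.

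Now group the edges of the path in consecutive pairs, leaving one unpaired edge in the middle if necessary. The result is a $T'$-path of length at most $2r-1$ whose interior vertices lie in $B(r-1)$. So $(H,T')$ is \mac.

For the second statement, let $n$ and $\xi$ be as in Lemma \ref{lem:weighted}. Put $r=3n+4$, and let $v=(\xi+1,0)\in G$. Any path in $\Gamma_*$ from $1$ to $v$ has a horizontal edge of level at most $0$. By the lemma, the paths $t^na^4t^{-n}a$ and $at^na^4t^{-n}$, of length $6n+10=2r+2$, are therefore geodesics. Let $P,P'$ be their points at distance $2$ from $v$. Then $P,P'\in S(r)$, and their $T'$-distance is at most $2$.

Suppose that a $T'$-path in $B(r)$ of length at most $2r-2$ joins $P$ to $P'$. Each of its edges has an endpoint with $\rho\le2r-2$, so it gives a $T$-path of length at most $4r-4$ on which $\rho\le2r$. We may take this path to be embedded. Together with the arc of length $4$ through $v$, it forms a cycle $\zeta$ in $\Gamma_*$ with $|\zeta|\le4r=12n+16$.

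The coset $x+3\Z$ changes along the edge of $\zeta$ from $(\xi,0)$ to $v$, so it changes along a second edge of $\zeta$. This edge is horizontal of level at most $0$, and it has an endpoint $z$ with $x(z)\notin3\Z$ and $\rho(z)\le2r$. If $|x(z)|\ge\xi/2$, then Lemma \ref{lem:weighted} gives $\rho(z)\ge6n+9>2r$. So $|x(z)|<\xi/2$, and the lemma applies to both arcs of $\zeta$ between the two edges. Then $|\zeta|\ge2(6n+4)+10=12n+18$, a contradiction. Hence $f(r)=2r-1$ for infinitely many $r$.
\end{proof}

\section{Nilpotent groups satisfy $P(2)$}

We use the following theorem of Pansu \cite{Pansu}. If $G$ is a finitely generated torsion-free nilpotent group with a word metric $d$, then the spaces $(G,d/r,1)$ converge as $r\to\infty$, in the pointed Gromov-Hausdorff sense, to a Carnot group $(G_\infty,d_\infty,e)$ with a Carnot-Carath\'eodory metric. In particular, $G_\infty$ is a proper metric space with dilations $D_\lambda$, $\lambda>0$, which fix $e$, multiply all distances by $\lambda$, and satisfy $D_\lambda z\to z$ as $\lambda\to1$.

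\begin{thm}\label{thm:nil}
A finitely generated torsion-free nilpotent group satisfies $P(2)$ with respect to every finite generating set.
\end{thm}

\begin{proof}
Suppose not. Then there are $0<\epsilon<1$, radii $r_n\to\infty$, and vertices $p_n,p_n'\in S(r_n)$ at distance at most $2$ that are not joined in $B(r_n)$ by a path shorter than $\epsilon r_n$. Put $\eta=\epsilon/10$. Let $g_n,g_n'$ be the vertices at distance $\lfloor\eta r_n\rfloor$ from $p_n,p_n'$ on geodesics to the identity. Rescale by $1/r_n$ and pass to a subsequence, so that $p_n$ and $p_n'$ converge to a point $p\in G_\infty$, and $g_n,g_n'$ converge to points $g,g'$. The points $g$ and $g'$ are at distance $1-\eta$ from $e$ and at distance $\eta$ from $p$.

Choose $\lambda<1$ such that $D_\lambda$ moves $g$ and $g'$ by less than $\eta/2$. Choose $u_n,v_n,u_n'\in G$ converging to $D_\lambda g,D_\lambda p,D_\lambda g'$, and join
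\[
p_n,\ g_n,\ u_n,\ v_n,\ u_n',\ g_n',\ p_n'
\]
in this order by geodesics. The first and last segments lie in $B(r_n)$. The second and fifth lie within $(1-\eta/2+o(1))r_n$ of the identity. The third and fourth lie within
\[
\bigl(\lambda(1-\eta)+\lambda\eta+o(1)\bigr)r_n=(\lambda+o(1))r_n
\]
of the identity. For large $n$ the whole path therefore lies in $B(r_n)$. Its length is at most $(5\eta+o(1))r_n<\epsilon r_n$, a contradiction.
\end{proof}

\begin{cor}
None of the implications $AC\Rightarrow P(2)\Rightarrow\mpac\Rightarrow\mac$ can be reversed.
\end{cor}

\begin{proof}
Thiel \cite{Thiel} proved that there are discrete generalized Heisenberg groups which fail to be $AC$ for some finite generating set. These groups are torsion-free nilpotent, so they are $P(2)$ for that generating set by Theorem \ref{thm:nil}. The second implication was shown to be strict in \cite{EH}, and the third is strict by Section 5.
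\end{proof}

\end{document}
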